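\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Closures of Classical Nilpotent $K_{\mathbb{C}}$-Orbits]
{On the Regular Functions on Closures of Classical Nilpotent $K_{\mathbb{C}}$-Orbits}
\date{Claude. Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a real classical group, let $K_{\mathbb C}$ be the complexification of a maximal compact subgroup, and let $\mathfrak g=\kk+\p$ be the complexified Cartan decomposition. The nilpotent $K_{\mathbb C}$-orbits in $\p$ with normal closure are classified, with no assumption of multiplicity-freeness. For $Sp(p,q)$ and $SO^*(2n)$ every closure is normal. For $O(p,q)$ and $Sp(2n,\mathbb R)$ normality is equivalent to a simple condition on the signed diagram. The normal closures are shown to have rational singularities, and their graded $K$-types are given by a partition function formula. The orbits that have the same regular functions as their closures are identified. The classification is also carried out for the identity component of $K_{\mathbb C}$.
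\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a real reductive group with complexified Cartan decomposition $\mathfrak g=\kk+\p$, and write $K=K_{\mathbb C}$. A $K$-orbit $\Or\subset\p$ is called \emph{nilpotent} if its closure contains $0$. Such an orbit carries two rings of regular functions, $\C[\overline\Or]\subset\C[\Or]$. The larger is accessible through Frobenius reciprocity, while the smaller determines the Hilbert polynomial. They coincide exactly when $\overline\Or$ is normal and its boundary contains no divisor.

In \cite{B}, Binegar constructs multiplicity-free nilpotent orbits from sequences of strongly orthogonal noncompact weights. He finds the $K$-types of both rings, and shows that they agree apart from one Hermitian exception. Bravi, Chiriv\`\i\ and Gandini (\cite{BCG}, \cite{BG1}, \cite{BG2}) later decided normality, and found the $K$-types of the normalization, for all the spherical orbits classified by King \cite{Ki}.

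For orbits that need not be spherical, the model is the work of Kraft and Procesi on complex classical groups (\cite{KP1}, \cite{KP2}). The real forms of type $A$ are also understood. For $U(p,q)$ the closures are open subsets of affine Schubert varieties \cite[\S11]{L}, and so are normal with rational singularities. For $GL(n,\mathbb H)$ they are normal by Ohta \cite{O1}. For $GL(n,\mathbb R)$ the normal closures were classified by Trevisiol \cite{Tr}, completing work of Sekiguchi \cite{S} and Ohta. He leaves open the same question for $SO(n)$-orbits. For the other four classical families there are results on theta lifts in the stable range \cite{NOZ}, but we know of none that covers all orbits.

In this paper we treat all nilpotent orbits of these groups. An orbit is labelled by a signed diagram, and the \emph{sign} of a row is the sign of its first box. Our results are as follows.

\begin{enumerate}
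\item For $Sp(p,q)$ and $SO^*(2n)$ every $\overline\Or$ is normal. For $O(p,q)$, respectively $Sp(2n,\mathbb R)$, the closure is normal if and only if the following holds for every odd, respectively even, $k\ge1$ and each sign $\sigma$: \emph{if there is a row of sign $\sigma$ and length at least $k$, then there is a row of sign $\sigma$ and length exactly $k$.} In every classical type a normal $K$-orbit closure has rational singularities (Theorem \ref{main}).
\item We obtain the corresponding classification for the identity component $K^\circ$ (Theorem \ref{connected}). This answers the question left open in \cite{Tr}.
\item We give the graded $K$-types of the normal closures, and decide when $\C[\overline\Or]=\C[\Or]$ (Theorems \ref{types} and \ref{equal}). For $GL(n,\mathbb R)$ we show that all $K$-orbit closures, normal or not, are Cohen--Macaulay, and we find their graded characters.
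\end{enumerate}

Following \cite{KP2} and \cite{O1}, we present $\overline\Or$ as a quotient of an auxiliary scheme $Z$. In those papers, and in \cite{Tr}, the central step is to prove that $Z$ is a complete intersection. We do not need this. We work instead with the invariant part of the Koszul complex of $Z$, whose terms are modules of covariants. The idea that bounds on weights make such modules Cohen--Macaulay is due to Van den Bergh \cite{V}. We derive what we need from Teleman's quantization theorem \cite{T}. Failure of normality is detected by exterior powers of the defining representation. For complex groups, a criterion of this kind appears in \cite{Wo}.

The paper is organized as follows. In \S2 we attach towers of linear maps to a signed diagram and compute their weights. In \S3 we treat the towers whose weights satisfy a strict inequality. In \S4 we remove this restriction for $Sp(p,q)$ and $SO^*(2n)$. In \S5 we exhibit the obstruction to normality and complete the classification. The $K$-types are determined in \S6.

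\section{Towers Attached to Signed Diagrams}

We leave aside $U(p,q)$. In the remaining types, listed in Table 1, $V$ is a complex vector space with a nondegenerate bilinear form. In types AI and AII, which we call \emph{type $A$}, $K$ is the isometry group and $\p$ is the space of self-adjoint operators. In the four \emph{graded} types $V=V^+\oplus V^-$. Here $K$ consists of the isometries that preserve the grading, and $\p$ of the skew-adjoint operators that reverse it. The form is \emph{even} if $V^+\perp V^-$, and \emph{odd} if $V^+$ and $V^-$ are isotropic. We call BDI and CI the \emph{real} graded types, and CII and DIII the \emph{quaternionic} ones.

\begin{table}[h]\caption{}
\[
\begin{array}{|l|l|l|l|l|}\hline
\text{type}&G&\text{form}&K&\p\\ \hline
\text{AI}&GL(n,\mathbb R)&\text{symmetric}&O(V)&S^2V\\
\text{AII}&GL(n,\mathbb H)&\text{skew}&Sp(V)&\wedge^2V\\ \hline
\text{BDI}&O(p,q)&\text{symmetric, even}&O(V^+)\times O(V^-)&V^+\otimes V^-\\
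\text{CI}&Sp(2n,\mathbb R)&\text{skew, odd}&GL(V^+)&S^2V^+\oplus S^2V^-\\ \hline
\text{CII}&Sp(p,q)&\text{skew, even}&Sp(V^+)\times Sp(V^-)&V^+\otimes V^-\\
\text{DIII}&SO^*(2n)&\text{symmetric, odd}&GL(V^+)&\wedge^2V^+\oplus\wedge^2V^-\\ \hline
\end{array}
\]
\end{table}

Fix a nilpotent $X\in\p$, and put $\Or=K\cdot X$ and $Y=\overline\Or$. The \emph{rows} of $X$ are its Jordan strings $e,Xe,X^2e,\dots$, with $e$ homogeneous in the graded types. A row has sign $\sigma$ if $e\in V^\sigma$. The diagram formed by the rows determines $\Or$ (\cite{O2}).

Let $V_k=V/\ker X^k$, with the quotient grading and the form $(v,w)_k=(v,X^kw)$. Let $K_k$, $\kk_k$ and $\p_k$ be the objects attached to $V_k$. In type $A$ every $V_k$ has the type of $V$. Otherwise the types alternate between BDI and CI, or between CII and DIII. We then put $\epsilon_k=1$ if the form on $V_k$ is symmetric. If it is skew we put $\epsilon_k=-1$ and call $k$ a \emph{skew level}.

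Let $v_k^\sigma=\dim V_k^\sigma$. Let $m_k^\sigma$ and $r_k^\sigma$ count the rows of sign $\sigma$ having length $k$ and length at least $k$, respectively. We drop $\sigma$ to denote totals. For $k\geq1$,
\begin{equation}\label{mult}
r_k^\sigma=v_{k-1}^\sigma-v_k^{-\sigma},\quad
m_k^\sigma=v_{k-1}^\sigma+v_{k+1}^{-\sigma}-v_k,\quad
m_k=v_{k-1}-2v_k+v_{k+1}.
\end{equation}
If the form on $V_k$ is odd then $v_k^+=v_k^-$, and if it is even then $m_k^+=m_k^-$. Our condition for normality is
\begin{equation}\tag{N}
\begin{array}{ll}
\text{AI:}& r_k>0\Rightarrow m_k>0\ \text{ for all }k\ge1;\\
\text{BDI, CI:}& r_k^\sigma>0\Rightarrow m_k^\sigma>0\ \text{ for all skew levels }k\ge1\text{ and all }\sigma;\\
\text{AII, CII, DIII:}&\text{no condition.}
\end{array}
\end{equation}

\subsection*{The long tower}
Let $M_k$ be the space of linear maps $A_k:V_k\to V_{k+1}$, required to preserve the grading if there is one. Define $A_k^*$ by $(A_kv,w)_{k+1}=(v,A_k^*w)_k$. Then $X_k:=A_k^*A_k\in\p_k$ and $A_kA_k^*\in\p_{k+1}$. Set
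\[
M=\bigoplus_{k\ge0}M_k,\qquad E=\bigoplus_{k\ge1}\p_k,\qquad H=\prod_{k\ge1}K_k .
\]
Let $\mu:M\to E$ have the components $A_{k-1}A_{k-1}^*-A_k^*A_k$.

\subsection*{The short tower}
Call a diagram of graded type \emph{full} if $m_k^+>0$ and $m_k^->0$ at every skew level $k\ge1$ with $V_k\ne0$. Suppose that a diagram of type BDI or CI satisfies (N) but is not full. Let $i+1$ be the first level at which fullness fails. After exchanging the signs if necessary, (N) shows that all rows longer than $i$ have sign $+$.

Put $U_s=V_{i+2s}^-$ and $u_s=\dim U_s$ for $s\ge0$, and put $u_{-1}=v_i^+$. By (\ref{mult}),
\begin{equation}\label{tail}
v^{\pm}_{i+2s+1}=v^+_{i+2s+2}=u_s,\qquad m_{i+2s+1}=u_{s-1}-2u_s+u_{s+1}.
\end{equation}
The levels $k=i+2s+1$ with $u_s>0$ are the \emph{tail levels}. By (N) they have $m_k\ge1$.

Regard the $U_s$ as spaces of type AI. For the short tower, $M$ is the space of
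\[
A_0,\dots,A_{i-1},\qquad X_i\in\p_i,\qquad C_s:U_s\to U_{s+1}\quad(s\ge0),
\]
and
\[
H=\prod_{k=1}^iK_k\times\prod_{s\ge1}O(U_s),\qquad E=\bigoplus_{k=1}^i\p_k\oplus\bigoplus_{s\ge0}S^2U_s .
\]
The components of $\mu$ are $A_{k-1}A_{k-1}^*-X_k$ for $1\le k\le i$, then $X_i^2|_{U_0}-C_0^*C_0$, and then $C_{s-1}C_{s-1}^*-C_s^*C_s$ for $s\geq1$. A solution of the long equations gives a solution of the short ones, by $C_s=A_{i+2s+1}A_{i+2s}|_{U_s}$.

\medskip
For either tower let $Z=\mu^{-1}(0)$, as a scheme, and let $\pi=X_0:Z\to\p$. Let $\Ko=\wedge^\bullet E^*\otimes\C[M]$ be the Koszul complex of $\mu$, placed in cohomological degrees $\le0$. For a finitely supported sequence of integers $\gamma$ with $\gamma_0=0$, put
\begin{equation}\label{Q}
Q(\gamma)=\frac12\sum_{k\ge0}(\gamma_k-\gamma_{k+1})^2,\qquad
\widetilde Q(\gamma)=Q(\gamma)+\sum_k\epsilon_k\gamma_k=\sum_{k\ge0}\frac{d_k(d_k+1)}2 .
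\end{equation}
Here $d_k=\epsilon_k(\gamma_k-\gamma_{k+1})$, and $\widetilde Q$ is used only in the graded types.

\begin{Lemma}\label{basic}
The following hold for either tower.
\begin{enumerate}
\item[(i)] The map $\C[\p]\to\C[Z]^H$ is surjective.
\item[(ii)] The map $\pi^{-1}(\Or)\to\Or$ is a principal $H$-bundle, along which $d\mu$ is surjective. Hence $\dim\Or=\dim M-\dim E-\dim H$.
\item[(iii)] Let $\Or'\ne\Or$ be an orbit in $\pi(Z)$, with dimensions $v_k'^{\sigma}$. Then $\gamma_k^\sigma:=v_k^\sigma-v_k'^\sigma\ge0$. The number $\codim\Or':=\dim\Or-\dim\Or'$ is positive, and
\begin{equation}\label{codim}
\codim\Or'=\begin{cases}\sum\gamma_km_k+Q(\gamma)&\text{in type }A,\\[2pt]
\frac12\bigl(\sum\gamma_km_k+\widetilde Q(\gamma)\bigr)&\text{in the graded types.}\end{cases}
\end{equation}
\end{enumerate}
\end{Lemma}

\emph{Proof.} By the first fundamental theorem of invariant theory, the $K_{k+1}$-invariants of $A_k$ are polynomials in $A_k^*A_k$, and likewise for $C_s$. Applying this from the end of the tower backwards gives (i).

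On $Z$ the operator $X_0^k$ factors through $A_{k-1}\cdots A_0:V\to V_k$. In the short tower, $X_i^{2s}|_{U_0}$ factors through $U_s$. Together with (\ref{tail}) this gives $\gamma_k^\sigma\ge0$. Over $\Or$ all these maps are surjective. They then identify the spaces of the tower, with their forms, with the corresponding quotients of $V$. So each fibre over $\Or$ is a single free $H$-orbit.

Now use the trace form to identify $E^*$ with $E$. In the long tower, an element that annihilates the image of $d\mu$ is a sequence $\xi_k\in\p_k$ with $\xi_0=0$ and $\xi_{k+1}A_k=A_k\xi_k$. In the short tower the same relations hold for $k<i$, and there are further components $\zeta_s\in S^2U_s$. These satisfy $\zeta_{s+1}C_s=C_s\zeta_s$, and if $\xi_i=0$ they satisfy $\zeta_0X_i=0$ on $V_i^+$. Thus
\begin{equation}\label{coker}
\begin{array}{l}\xi_k\text{ kills the image of }V\to V_k;\\
\text{if }\xi_i=0,\text{ then }\zeta_s\text{ kills the image of }V^+\to V_i^+\xrightarrow{X_i}U_0\to U_s.\end{array}
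\end{equation}
This proves (ii).

By (ii), $\dim\Or$ equals $\sum_{k\ge0}v_kv_{k+1}-\sum_{k\ge1}v_k^2$ in type $A$. In the graded types it equals
\[
\tfrac12\sum_{k\ge0}v_kv_{k+1}-\tfrac12\sum_{k\ge1}v_k(v_k-\epsilon_k).
\]
Subtracting the same expression for $\Or'$ gives (\ref{codim}). In the graded types $\gamma_k$ is even at skew levels. So the last nonzero $\gamma_k$ has $d_k\ne0,-1$, and $\widetilde Q(\gamma)>0$. \qed

\medskip
Let $\lambda$ be a cocharacter acting on a vector space $W$. Write $n(W)$ for the sum of the absolute values of its negative weights. For a cocharacter of $H$ put
\[
\eta(\lambda)=n(M)-n(E)-n(\hh).
\]
For $t=1,2,\dots$ define $\lambda^t$ by replacing each weight $a$ on the spaces of the tower with $\operatorname{sgn}a$ if $|a|\ge t$, and with $0$ otherwise. The map $a\mapsto a^t$ is odd and monotone, and $a=\sum_ta^t$. Therefore $n(W)$ is additive over the $\lambda^t$ whenever the weights of $W$ have the form $\pm a\pm a'$. In particular $\eta(\lambda)=\sum_t\eta(\lambda^t)$.

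We call a tower \emph{strict} if it is a tower of type $A$, the long tower of a full diagram, or a short tower.

\begin{Lemma}\label{strict}
In a strict tower, $\eta(\lambda)>0$ for every nontrivial $\lambda$.
\end{Lemma}

\emph{Proof.} We may assume that $\lambda$ has weights $0,\pm1$. Let $b_k^\sigma$ be the multiplicity of the weight $1$ on $V_k^\sigma$, so that $b_0=0$. In type $A$,
\[
n(M_k)=b_kv_{k+1}+b_{k+1}v_k-2b_kb_{k+1},\qquad n(\kk_k\oplus\p_k)=2b_k(v_k-b_k).
\]
Hence $\eta=\sum b_km_k+2Q(b)>0$. In the graded types,
\begin{equation}\label{counts}
\begin{split}
n(M_k)&=\sum_\sigma\bigl(b_k^\sigma v_{k+1}^\sigma+b_{k+1}^\sigma v_k^{-\sigma}\bigr)-b_kb_{k+1},\\
n(\kk_k\oplus\p_k)&=b_k(v_k-b_k-\epsilon_k).
\end{split}
\end{equation}
So for any long tower of graded type,
\begin{equation}\label{eta}
\eta=\sum_{k,\sigma}b_k^\sigma m_k^{-\sigma}+\widetilde Q(b).
\end{equation}
If the diagram is full, this is at least $Q(b)>0$.

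For a short tower let $c_s$ be the multiplicity of the weight $1$ on $U_s$, so that $c_0=b_i^-$. The same counts give
\begin{align*}
\eta={}&\sum_{1\le k<i}\Bigl(\epsilon_kb_k+\sum_\sigma b_k^\sigma m_k^{-\sigma}\Bigr)+m_i^+b_i+b_i^++\sum_{s\ge0}m_{i+2s+1}c_s\\
&+\frac12\sum_{k<i}(b_k-b_{k+1})^2+\frac12(b_i^+-b_i^-)^2+\sum_{s\ge0}(c_s-c_{s+1})^2 ,
\end{align*}
where the terms in $b_i$ are absent if $i=0$. The first line is nonnegative by the choice of $i$, and the second is positive definite. \qed

\section{Orbit Closures with Strict Towers}

We shall use the following theorem twice. In our conventions, a point is unstable if its limit under some $\lambda(t)$, as $t\to0$, is a point at which $\lambda$ has negative weight on the line bundle.

\begin{Theorem}[Teleman {\cite[\S2]{T}}; see also {\cite[\S3]{HL}}]\label{teleman}
Let a reductive group $H$ act on a smooth variety $\X$ that is projective over an affine variety. Let $\mathcal L$ be an ample equivariant line bundle, and $\mathcal F$ a bounded complex of equivariant vector bundles. Suppose that whenever a cocharacter $\lambda$ fixes a point $x$ and has negative weight on $\mathcal L_x$, all its weights on the terms of $\mathcal F_x$ are less than $n(T_x\X)-n(\hh)$. Then
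\[
R\Gamma(\X,\mathcal F)^H\simeq R\Gamma(\X^{ss},\mathcal F)^H .
\]
\end{Theorem}

\begin{Proposition}\label{CM}
For a strict tower, $\Ko^H$ is a resolution of $\C[Z]^H=\C[Y]$, and $Y$ is Cohen--Macaulay. The canonical module $\omega_Y$ is a direct summand of
\[
(\C[Z]\otimes\det E\otimes\det M^*)^{H^\circ},
\]
compatibly with $K^\circ$ and the natural grading.
\end{Proposition}

\emph{Proof.} Let $\mathcal B$ be the flag variety of $H^\circ$, and let $\X=M\times\mathcal B$. Only finitely many subtori of a maximal torus occur as identity components of stabilizers of vectors of $M$. Choose a regular dominant weight that is nontrivial on all those of positive dimension, and let $\mathcal L$ be the corresponding ample bundle.

The stabilizer of a point whose orbit is closed in $\X^{ss}$ is reductive and lies in a Borel subgroup. Its identity component is thus a torus. This torus acts trivially on the fibre of $\mathcal L$, and so is trivial. Hence $[\X^{ss}/H^\circ]$ is a smooth Deligne--Mumford stack, proper over $\operatorname{Spec}\C[M]^H$.

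The weights of $\lambda$ on $\wedge^\bullet E^*$ are at most $n(E)$, and $n(T_x\X)\ge n(M)$. So $\eta(\lambda)>0$ implies the hypothesis of Theorem \ref{teleman} for $\Ko$.

Write $\bar n$ for the sum of the positive weights. The weights on $\wedge^\bullet E\otimes\omega_\X$ are at most $\bar n(E)+n(T_x\X)-\bar n(T_x\X)$. So $\eta(\lambda^{-1})>0$ implies the hypothesis for $\Ko^\vee\otimes\omega_\X$.

Let $\mathbb D$ denote Grothendieck duality over $\C[M]^H$. Theorem \ref{teleman}, with duality on $[\X^{ss}/H^\circ]$ and on $\mathcal B$, now gives
\begin{equation}\label{dual}
\mathbb D(\Ko^{H^\circ})\simeq(\Ko^\vee\otimes\det M^*)^{H^\circ}[\dim M-\dim H].
\end{equation}
The right side lies in degrees $\le-d$, where $d=\dim\Or$. The same then holds for the direct summand $\mathbb D(\Ko^H)$.

By Lemma \ref{basic}, the support of the cohomology of $\Ko^H$ has dimension $d$. The functor $\mathbb D$ sends a module of dimension $\le d$ into degrees $\ge-d$. By biduality, the cohomology of $\Ko^H$ therefore lies in degrees $\ge0$, and so $\Ko^H$ resolves $\C[Z]^H$. The dual of this module lies in the single degree $-d$. Thus $\C[Z]^H$ is Cohen--Macaulay of pure dimension $d$.

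By Lemma \ref{basic}(iii) its support is $Y$, and by Lemma \ref{basic}(ii) it is generically reduced. Hence it equals $\C[Y]$. The assertion about $\omega_Y$ follows by taking the top cohomology in (\ref{dual}). \qed

\begin{Corollary}\label{normal}
If $\Or$ has a strict tower and satisfies \textup{(N)}, then $Y$ is normal.
\end{Corollary}

\emph{Proof.} A quotient of a smooth variety is normal. By Serre's criterion it thus suffices to show that $d\mu$ is surjective over every orbit $\Or'$ of codimension one.

In type $A$ there is no such orbit, by (\ref{codim}). Indeed in type AI both terms there are positive, and in type AII all $\gamma_k$ are even.

In a graded type, a skew level with $\gamma_k>0$ has $\gamma_km_k\ge2$. Since $\widetilde Q(\gamma)>0$, this cannot occur in codimension one. So $\gamma$ vanishes at the skew levels, and $\widetilde Q(\gamma)=\sum\gamma_k(\gamma_k+1)$. We conclude that
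\begin{equation}\label{divisor}
\gamma_k=1\text{ and }m_k=0\text{ at one level }k,\text{ and }\gamma=0\text{ at all other levels.}
\end{equation}
Since $\gamma_k$ is odd, $V_k$ has type BDI.

Now apply (\ref{coker}). Every $\xi_l$ with $l\ne k$ vanishes. The operator $\xi_k$ vanishes on one of $V_k^\pm$, and so is zero by skew-adjointness. In a short tower, $X_0^{i+2s+1}|_{V^+}$ still has rank $u_s$. So the map $V^+\to U_s$ is onto, and $\zeta_s=0$. \qed

\medskip
To prove that the singularities are rational, we compute the degrees of volume forms on transverse slices. This is in the spirit of the argument of Hinich \cite{Hi} and Panyushev \cite{P} for complex groups.

\begin{Theorem}[Flenner \cite{F}, Watanabe \cite{W}]\label{FW}
Let $R$ be a finitely generated, nonnegatively graded, normal Cohen--Macaulay algebra with $R_0=\C$. Suppose that $R$ has rational singularities away from the vertex, and that $\omega_R$ lies in positive degrees. Then $R$ has rational singularities.
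\end{Theorem}

Let $x\in Y$ lie in the orbit $\Or'$, and let $\{x,h,y\}$ be a normal $S$-triple. Write $V_k=V_k'\oplus\Gamma_k$ orthogonally, where $V_k'=V/\ker x^k$. Let $h$ act on $V_k'$ by the operator induced by $h+k$, and on $\Gamma_k$ by zero. In this way $h\in\kk\oplus\hh$. The projections $a_k:V'_k\to V'_{k+1}$, extended by zero, have $h$-weight one. They form a point $z_0$ of the long tower lying over $x$.

Give $A_k$ degree $1$. Give $\p_k$ and $C_s$ degree $2$, give $S^2U_s$ degree $4$, and give $\hh$ degree $0$. Let $\tau(t)$ act on a space of degree $e$ by $t^et^{-h}$. Then $\tau$ fixes $x$ and $z_0$, and $\mu$ and $\pi$ are $\tau$-equivariant.

\begin{Lemma}\label{lift}
Let $X\in\Or$ satisfy $\lim_{t\to0}\tau(t)X=x$. Then $X=\pi(z)$ for a point $z\in Z$ of the long tower with $\lim_{t\to0}\tau(t)z=z_0$.
\end{Lemma}

\emph{Proof.} Put $x_k=a_k^*a_k$. Suppose that surjections $A_0,\dots,A_{k-1}$ have been found, so that $X_k=A_{k-1}A_{k-1}^*$ is known and $X_k-x_k$ has $h$-weights less than $2$. For $k=0$ we take $X_0=X$.

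Consider the forms $B=(\cdot,X_k\cdot)_k$ and $B_0=(\cdot,x_k\cdot)_k$. The form $B_0$ pairs weight vectors only when their weights sum to $-2$. The form $B-B_0$ does so only when the sum exceeds $-2$.

Choose a graded $h$-stable complement $C$ to $\ker x_k$. The form $B_0$ is nondegenerate on $C$. So $B|_C=B_0(\cdot,u\,\cdot)$, where $u$ is self-adjoint and $u-1$ lowers weights. With $g=u^{1/2}$ we have $B|_C=B_0(g\,\cdot,g\,\cdot)$. The $B$-orthogonal projection $P:V_k\to C$ likewise lowers weights on $\ker x_k$.

The remaining form $B-B(P\cdot,P\cdot)$ is defined on $V_k/C$. Its nondegenerate quotient has the type and graded dimension of $\Gamma_{k+1}$. It is therefore pulled back by a graded surjection $b:V_k/C\to\Gamma_{k+1}$. The weights on $V_k/C\cong\ker x_k$ are nonnegative, so the weights of $b$ are at most zero.

Thus $A_k=a_kgP+b$ is surjective and satisfies $A_k^*A_k=X_k$, and $A_k-a_k$ has weights less than one. \qed

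\begin{Theorem}\label{rational}
If $\Or$ has a strict tower and satisfies \textup{(N)}, then $Y$ has rational singularities.
\end{Theorem}

\emph{Proof.} We work at $x\in\Or'\neq\Or$, by induction on $\codim\Or'$. The slice $S=x+\p^y$ is contracted to $x$ by $\tau$, and $K\times S\to\p$ is smooth. So $Y\cap S$ is normal and Cohen--Macaulay, and by induction it has rational singularities away from $x$. By Theorem \ref{FW}, it suffices to show that $\omega_{Y\cap S}$ lies in positive $\tau$-degrees.

Write $\tr W$ for the sum of the weights of $\tau$ on $W$. By adjunction and Proposition \ref{CM}, $\omega_{Y\cap S}$ is generated by sections represented by $\tau$-homogeneous functions $f\in\C[Z]$. Such a section has degree $\deg f+D$, where
\[
D=\tr M-\tr E-\tr[\kk,x].
\]
If the section is nonzero, then $f$ is nonzero somewhere over $\Or\cap S$. By Lemmas \ref{basic}(ii) and \ref{lift}, an $H$-translate of $f$ is nonzero at a point that has a limit under $\tau$. This translate has the same degree as $f$, so $\deg f\ge0$. It remains to show that $D>0$.

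We first compute $D$ for a long tower. Split the virtual $\tau$-module $M-E-\hh$ into three blocks according to $V_k=V_k'\oplus\Gamma_k$, noting that $\tr\hh=0$.

The block involving only the $V_k'$ is $[\kk,x]$, by Lemma \ref{basic}(ii) applied to $\Or'$. The mixed block is obtained by taking homomorphisms of the appropriate parity from $\Gamma_k$ into the complex
\[
V_k'\longrightarrow V_{k-1}'\oplus V_{k+1}'\longrightarrow V_k' .
\]
This complex has cohomology only in the middle. That cohomology comes from the rows of $x$ of length $k$, and $h$ acts on it by zero. So the mixed block has pure $\tau$-weight one. On the block involving only the $\Gamma_k$, the parts of $M$, $E$ and $\hh$ have weights $1$, $2$ and $0$. Comparing traces with dimensions, we find
\[
D_{\rm long}=\codim\Or'+\sum_k\bigl(\dim\kk(\Gamma_k)-\dim\p(\Gamma_k)\bigr).
\]

By Table 1 each summand is nonnegative in types AII, CII and DIII, so $D>0$ there. In type AI the summand is $-\gamma_k$, so $D=\sum\gamma_k(m_k-1)+Q(\gamma)>0$. In types BDI and CI the summand is at least $-\gamma_k/2$. Then (\ref{codim}) gives
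\begin{equation}\label{Dlong}
2D_{\rm long}\ \ge\ Q(\gamma)+\sum_{k\text{ skew}}\gamma_k(m_k-2).
\end{equation}
This is positive for a full diagram.

It remains to treat a short tower. At a tail level $k$, let $\delta_k$ be the determinant of $A_{k-1}:V_{k-1}^-\to V_k^-$, a function on the long tower. Since $h$ has trace zero on self-dual modules,
\[
\deg\delta_k=v_k^--\operatorname{trace}(h|V_k^-).
\]
By (\ref{tail}), the sum of (degree)$\times$(dimension) over $M-E$ is larger for the short tower than for the long one by
\[
u_{-1}u_0+2\sum_{s\ge0}u_su_{s+1}-2\sum_{s\geq0} u_s^2=\sum_{k\text{ tail}}m_kv_k^- .
\]
Among the pieces in which the two towers differ, $h$ can have nonzero trace only on $M_{k-1}\oplus M_k$, with $k$ a tail level. That trace is $-m_k\operatorname{trace}(h|V_k^-)$. Therefore
\[
D_{\rm short}=D_{\rm long}+\sum_{k\text{ tail}}m_k\deg\delta_k .
\]
The function $\delta_k$ is nonzero at the point $z$ of Lemma \ref{lift}. It vanishes at $z_0$ to order at least $\gamma_k^-=\gamma_k/2$. So $\deg\delta_k\ge\gamma_k/2$. In (\ref{Dlong}) this replaces $m_k-2$ by $2m_k-2\ge0$ at the tail levels. Hence $2D_{\rm short}\ge Q(\gamma)>0$. \qed

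\section{The Quaternionic Types}

A quaternionic diagram that is not full has cocharacters with $\eta=0$. We handle it by passing to a partial resolution built from a smaller orbit.

\begin{Theorem}[Kempf \cite{Ke}]\label{kempf}
Let $P$ be a parabolic subgroup of a connected reductive group $L$. Let $W$ be a $P$-submodule of an $L$-module, and suppose that the unipotent radical of $P$ acts trivially on $W$. Then the structure sheaf of $L\times_PW$ has no higher cohomology, and its ring of global sections is $\C[L\cdot W]$.
\end{Theorem}

The same conclusions hold for any closed $P$-stable subvariety $W'\subset W$, because $\C[W]\to\C[W']$ splits over $P$. If $W'$ has rational singularities then so does $L\cdot W'$, by \cite{Ko}. For these consequences see also \cite{Lo}.

\begin{Theorem}\label{quat}
Let $\Or$ be any nilpotent orbit of type CII or DIII. Then the complex $\Ko^H$ of its long tower resolves $\C[Y]$, and $Y$ is normal with rational singularities.
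\end{Theorem}

\emph{Proof.} We use induction on $\dim V$. By \S3 we may assume that the diagram is not full. Then there is a level $j\ge1$ of type CII with $V_j\ne0$ and $m_j=0$.

\emph{Step 1: a Grassmannian replaces level $j$.} Let $N$ be the orthogonal sum $V_{j-1}\oplus V_{j+1}$, with the grading of $V_{j-1}$ reversed. Then $\dim N^\pm=v_j$. Let $T=(A_{j-1}^*,A_j):V_j\to N$. The equation at level $j$ says that $T$ has isotropic image, that is, that
\[
V_j^+\to N^+\to(V_j^-)^*
\]
is a complex. The complexes whose first map has a kernel of dimension $e$ have codimension $v_j^+v_j^-+e^2$. So this equation defines a reduced irreducible complete intersection. The $K_j$-invariants of its Koszul complex therefore resolve the coordinate ring of the variety of the operators $\Phi=TT^*\in\p(N)$.

This variety is the image of
\[
\mathcal G=\{(R,\Phi): R\subset N\text{ graded Lagrangian},\ \dim R^\pm=v_j^\pm,\ \Phi\in\wedge^2R^+\oplus\wedge^2R^-\}.
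\]
The space $\mathcal G$ is a vector bundle over a Grassmannian of $N^+$, and Theorem \ref{kempf} applies to it. The diagonal blocks of $\Phi$ are $-A_{j-1}^*A_{j-1}$ and $A_jA_j^*$, so the other equations involve $T$ only through $\Phi$. Hence
\[
\Ko^H\simeq R\Gamma(\X,\Ko')^{H'},\qquad\X=\mathcal G\times\prod_{k\ne j-1,j}M_k,\qquad H'=\prod_{k\ne 0,j}K_k .
\]
Here $\Ko'$ is the Koszul complex of the equations $E'=\bigoplus_{k\ne0,j}\p_k$. Let $Z'\subset\X$ be their zero set.

\emph{Step 2: restriction to the semistable locus.} Take $\mathcal L=\det R^*$. Let $\lambda$ fix $R$, and suppose first that its weights are $0,\pm1$. Let $\alpha^\sigma$ and $\beta^\sigma$ be the multiplicities of $-1$ and $1$ on $R^\sigma$. The weight on $\mathcal L$ is $\alpha-\beta$, and $\alpha+\beta=b_{j-1}+b_{j+1}$.

As a $\lambda$-module, the tangent space of $\mathcal G$ is $(R^+\otimes R^-)^*\oplus\wedge^2R^+\oplus\wedge^2R^-$. So
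\[
n(T\mathcal G)=\sum_\sigma v_j^\sigma(\alpha^\sigma+\beta^{-\sigma})-\alpha\beta-\alpha .
\]
We have $\alpha^\sigma+\beta^{-\sigma}=b_{j-1}^\sigma+b_{j+1}^{-\sigma}$. Thus $n(T\mathcal G)$ is the value that (\ref{counts}) assigns to $n(M_{j-1}\oplus M_j)-n(\kk_j\oplus\p_j)$ when we put $b_j=\alpha$.

It follows that $n(T\X)-n(E')-n(\hh')$ is given by (\ref{eta}) with $b_j=\alpha$. By (\ref{Q}) it is nonnegative. If $\alpha<\beta$ it is positive, since then $d_{j-1}+d_j=\beta-\alpha>0$.

An arbitrary $\lambda$ of negative weight on $\mathcal L$ has some $\lambda^t$ of negative weight. Summing over $t$, we see that Theorem \ref{teleman} applies. We may therefore replace $\X$ by $\X^{ss}$, or by any invariant open set that has the same intersection with $Z'$.

\emph{Step 3: the semistable points.} Consider the conditions
\begin{equation}\label{ss}
R\cap V_{j+1}=0,\qquad A_0^*\cdots A_{j-2}^*\text{ is injective on }\Lambda_{j-1}:=R\cap V_{j-1}.
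\end{equation}
Since $R$ is Lagrangian, the first says that $R\to V_{j+1}$ is onto. Suppose both hold, and consider the maximal minors of $R\to V_0\oplus V_{j+1}$ that use all the coordinates of $V_{j+1}$. They are invariant sections of $\mathcal L$, and they do not all vanish. So the point is semistable.

Conversely, suppose that one of the conditions fails at a point of $Z'$. Let $e\in R$ be a nonzero homogeneous vector that witnesses the failure. Then $\Phi e=0$. In the first case, transport $e$ to the later levels by the $A_k$. In the second case, transport it to the earlier levels by the $A_k^*$, so that it becomes zero in $V_0$.

By the equations, the spans of the resulting vectors $e_k$ are preserved by all the $A_k$ and $A_k^*$. Homogeneous vectors are isotropic in the quaternionic types. So we may let $\lambda$ have weight $1$ on each nonzero $e_k$, weight $-1$ on a dual vector, and weight $0$ on their orthogonal complement. The limit exists. Since $e\in R\subset e^\perp$, the weight on $\mathcal L$ at the limit is $-1$. Thus (\ref{ss}) describes $Z'\cap\X^{ss}$.

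\emph{Step 4: the quotient.} Let $\mathcal Y_k$ be the vector bundle of pairs $(\Lambda_k,X_k)$, where $\Lambda_k\subset V_k$ is graded isotropic of the appropriate dimension and $X_k\in\p_k$ kills $\Lambda_k$. Let $X_k''$ be the operator induced on $V_k''=\Lambda_k^\perp/\Lambda_k$.

We claim that on the open set (\ref{ss}), and for $k\le j-1$, the data and equations beyond level $k$ are equivalent to a point of $\mathcal Y_k$ together with a long tower that starts at $V_k''$ and lies over $X_k''$. The equivalence is one of quotient stacks. Every equation that we eliminate is transverse, so the equivalence respects the Koszul complexes.

For $k=j-1$, the Lagrangian $R$ is the graph of a map $\Lambda_{j-1}^\perp\to V_{j+1}$. This map identifies $V''_{j-1}$ with $V_{j+1}$, up to reversing the grading and the sign of the form. The group $K_{j+1}$ acts simply transitively on such identifications. Since $R\cong\Lambda_{j-1}^\perp$, giving $\Phi$ amounts to giving an $X_{j-1}$ that kills $\Lambda_{j-1}$. The other diagonal block of $\Phi$ is then $X''_{j-1}$. This proves the claim for $k=j-1$.

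To pass from $k+1$ to $k$, we adjoin $A=A_k$, with $A^*$ injective on $\Lambda_{k+1}$, and the equation $AA^*=X_{k+1}$. This equation is transverse on $M_k\times\mathcal Y_{k+1}$. Indeed, an element $\xi\in\p_{k+1}$ that annihilates its differential satisfies $A^*\xi=0$ and $\xi\Lambda_{k+1}^\perp\subset\Lambda_{k+1}$. So $\xi$ kills $\Lambda_{k+1}^\perp$. Its image then lies in $\Lambda_{k+1}\cap\ker A^*=0$.

On the solution set put $\Lambda_k=A^*\Lambda_{k+1}$ and $X_k=A^*A$. Then $A\Lambda_k=0$, and $\Lambda_k$ is isotropic. The map $A$ induces $A'':V_k''\to V_{k+1}''$, with $A''^*A''=X_k''$ and $A''A''^*=X_{k+1}''$.

Conversely, $(V_{k+1},\Lambda_{k+1},A)$ is recovered from $(\Lambda_k,X_k,A'')$, up to a unique isomorphism, as follows. Let $B=(\cdot,X_k\cdot)_k$, and choose a graded complement $C$ to $\Lambda_k^\perp$. Then $V_{k+1}$ is the orthogonal sum of $V_{k+1}''$ and $C\oplus C^*$. Here $C$ carries the form $B$, and $C^*=\Lambda_{k+1}$ is isotropic and dual to $C$. The map $A$ is the identity on $C$, and it is $v\mapsto A''v+B(\cdot,v)|_C$ on $\Lambda_k^\perp$. This construction works locally in families, and it proves the claim.

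\emph{Step 5: conclusion.} Evaluate the new tower at a point over $\Or$. There $\Lambda_0$ is spanned by the last vectors of the rows longer than $j$. So the new tower is that of the orbit $\Or''$ obtained by deleting the first and last box of each such row. By induction, its invariant Koszul complex resolves $\C[\overline{\Or''}]$. The map $X_0\mapsto X_0''$ is a linear surjection, hence flat. We conclude that $\Ko^H$ computes the cohomology of the structure sheaf of
\[
\widehat Y=\{(\Lambda_0,X_0)\in\mathcal Y_0:X_0''\in\overline{\Or''}\}.
\]
This variety is irreducible and proper over $\p$, and by induction it has rational singularities.

Its cohomology lies in degrees $\ge0$, while $\Ko^H$ lies in degrees $\le0$. So both lie in degree zero, and $\C[Z]^H=\C[\widehat Y]$ is a normal domain. By Lemma \ref{basic} this domain is $\C[Y]$. Over $\Or$ we have $R=\operatorname{im}\Phi$, so $\widehat Y\to Y$ is birational by Lemma \ref{basic}(ii). Hence $Y$ has rational singularities. \qed

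\section{Classification of the Normal Closures}

In this section the type is AI, BDI or CI until Theorem \ref{main}. A \emph{covariant of type $(a,b)$} is an invariant function
\[
\phi(X;x_1,\dots,x_a;y_1,\dots,y_b)
\]
that is multilinear, alternating in the $x_l\in V^\sigma$, and alternating in the $y_l\in V^{-\sigma}$. In type AI both sets of vectors lie in $V$.

\begin{Lemma}\label{cov}
\textup{(i)} A nonzero polynomial $K$-covariant on $\p$ has $a=b$.

\textup{(ii)} In type AI, there is no nonzero polynomial $K^\circ$-covariant of type $(a,0)$ with $0<a<\dim V$.

\textup{(iii)} In type BDI, suppose that there is a nonzero homogeneous polynomial $K^\circ$-covariant of type $(a,0)$ with $0<a<\dim V^\sigma$. Then $\dim V^{-\sigma}<\dim V^\sigma$, and the covariant has degree at least $\dim V^{-\sigma}$ in $X$.
\end{Lemma}

\emph{Proof.} By the first fundamental theorem, a $K$-covariant is a sum of products of traces and of pairings $(v,X^lw)$. On a single $V^\sigma$, or on $V$ in type AI, each such pairing is symmetric or zero. So a product survives alternation only if it pairs every $x_l$ with some $y_{l'}$, and conversely. This gives (i). In type BDI it also shows that the degree is at least $a$.

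A $K^\circ$-covariant is a sum of semi-invariants for $K$. Each of these becomes a $K$-covariant after suitable exterior powers are replaced by the complementary ones. This gives (ii). In the situation of (iii), the new type must be $(\dim V^{-\sigma},\dim V^{-\sigma})$, with $\dim V^{-\sigma}$ equal to $a$ or to $\dim V^\sigma-a$. Both assertions follow. \qed

\begin{Lemma}\label{root}
In type BDI or CI, let $k\geq1$ be a skew level with $m_k^\sigma=0$. Then $\Or$ carries a nonzero $K$-covariant $\phi$ of type $(v_{k-1}^\sigma,v_{k+1}^{-\sigma})$ with
\[
\phi^2=\pm\det\bigl((x_l,X^{k-1}x_{l'})\bigr)\,\det\bigl((y_l,X^{k+1}y_{l'})\bigr).
\]
The same holds in type AI, with the signs omitted, whenever $m_k=0$.
\end{Lemma}

\emph{Proof.} The map $(A_{k-1}^*,A_k)$ embeds $V_k^{-\sigma}$ as an isotropic subspace $L$ of the quadratic space $N=V_{k-1}^\sigma\oplus V_{k+1}^{-\sigma}$. In type AI we use the difference of the two forms. By (\ref{mult}), $L$ is Lagrangian. So $\det N\cong\det L\otimes\det L^*$ is canonically trivial. Let $\phi$ be the determinant of the images of the $x_l$ and $y_l$ in $N$. Up to sign, its square is their Gram determinant. \qed

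\begin{Theorem}\label{main}
For a nilpotent $K$-orbit $\Or$ of any type in Table 1, the following are equivalent:
\begin{enumerate}
\item[(i)] $\overline\Or$ is normal;
\item[(ii)] $\overline\Or$ is normal with rational singularities;
\item[(iii)] the diagram of $\Or$ satisfies \textup{(N)}.
\end{enumerate}
\end{Theorem}

\emph{Proof.} In types AI, AII, BDI and CI, a diagram that satisfies (N) has a strict tower. So Corollary \ref{normal} and Theorems \ref{rational} and \ref{quat} show that (iii) implies (ii). Clearly (ii) implies (i).

Suppose that (N) fails at $(k,\sigma)$. The covariant $\phi$ of Lemma \ref{root} has type $(a,b)$ with $a-b=2r_k^\sigma>0$, and its components are integral over $\C[Y]$. If $Y$ were normal, $\phi$ would be regular on $Y$. Since $K$ is reductive, it would then extend to a polynomial covariant on $\p$. This contradicts Lemma \ref{cov}(i). \qed

\medskip
The group $K$ is disconnected only in types AI and BDI. In type AI the component group of the stabilizer of $X$ is generated by reflections in the groups $O(m_k)$. In type BDI it is generated by reflections in the groups $O(m_k^\sigma)$ with $k$ odd. Such a reflection acts by $-1$ on a single row.

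Hence $\Or$ is a single $K^\circ$-orbit if, in type AI, it has an odd row. The same is true in type BDI if both signs occur as middle boxes of odd rows. Theorem \ref{main} covers these orbits. For the others we write $(\sigma k)^m$ for $m$ rows of sign $\sigma$ and length $k$.

\begin{Theorem}\label{connected}
Let $Y^\circ$ be the closure of a nilpotent $K^\circ$-orbit.
\begin{enumerate}
\item[(i)] In type AI, suppose that all rows are even. Then $Y^\circ$ is normal if and only if all rows have length $2$.
\item[(ii)] In type BDI, suppose that no odd row has middle box $+$. Then $Y^\circ$ is normal if and only if the diagram is
\[
(+3)^a(+2)^b(-2)^b(-1)^c\ \text{ with }c>0\text{ or }ab=0,
\]
or $(-5)^a(-1)^c$ with $c>0$. The same statement holds with all signs exchanged.
\end{enumerate}
\end{Theorem}

\emph{Proof.} (i) The stabilizer acts on $V_2$ with determinant one. So the Gram determinant of $X^2$ has a square root, which is a covariant of type $(v_2,0)$ on the orbit. If $Y^\circ$ is normal, Lemma \ref{cov}(ii) forces $v_2=0$. Conversely, if $v_2=0$ then $Y^\circ=K^\circ\cdot S^2\Lambda$ for a Lagrangian $\Lambda$, and Theorem \ref{kempf} applies.

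(ii) Let $p=\dim V^+$ and $q=\dim V^-$, and suppose that $Y^\circ$ is normal. Each odd row has an even number of boxes in $V_2^-$, and also in $V_4^+$. So the stabilizer has determinant one on both spaces. As in (i), we obtain polynomial covariants of types $(v_2^-,0)$ and $(v_4^+,0)$.

The first has degree $v_2^-\le p$. By Lemma \ref{cov}(iii), either $v_2^-=0$ or $v_2^-=p<q$. If $v_4^+>0$, then $v_2^->0$ and so $p<q$, while the second covariant gives $q<p$. Therefore $v_4^+=0$.

If $v_2^-=0$, no row has two boxes $-$, and the diagram has the first shape. If $v_2^-=p$, every row begins and ends with $-$. The hypothesis on middle boxes and the vanishing of $v_4^+$ then give the second shape.

Suppose that $c=0$ and $a>0$, in either shape. Lemma \ref{root}, with $k=1$ and $\sigma=-$, gives a covariant of type $(q,a)$ and degree $a$. Evaluating it on a basis of $V^-$ gives a $K^\circ$-covariant of type $(a,0)$ on $V^+$. Lemma \ref{cov}(iii) forces $a\ge q$. This happens only for the first shape with $b=0$. So the stated conditions are necessary.

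For sufficiency in the first shape, let $\Lambda\subset V^+$ be Lagrangian. Then $Y^\circ=K^\circ\cdot W'$ for a subvariety $W'\subset\Lambda\otimes V^-$, as follows. If $b=0$, then $W'=\Lambda\otimes V^-$. If $a=c=0$, then $W'=\Lambda\otimes\Lambda'$ with $\Lambda'$ Lagrangian. If $c>0$, then $W'$ is defined by $\operatorname{rank}X^2\le a$.

In this last case, $W'$ is the quotient by $O(a)$ of the variety of maps $\Lambda^*\to V^-\oplus\C^a$ with isotropic image. The target has dimension greater than $2\dim\Lambda$. So that variety is a collapsing as in Theorem \ref{kempf}, and it has rational singularities. By Boutot's theorem \cite{Bo}, so does $W'$. In all three cases $Y^\circ$ is normal with rational singularities, by the remarks after Theorem \ref{kempf}.

For the second shape, $p=2a$ and $q=3a+c$. Let $\Sigma\subset S^2V^+$ be one of the normal closures in (i). It is Cohen--Macaulay, and by (\ref{codim}) its elements of rank $a-e$ have codimension $e^2$. Let $g:\p\to S^2V^+$ be the map $X\mapsto X^2|_{V^+}$. It is smooth wherever $X|_{V^+}$ is injective.

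Fix an element of rank $a-e$ in $\Sigma$, and consider the maps $X|_{V^+}$ above it whose kernel has dimension $s$. Choosing the kernel first, we see that they form a set of dimension at most
\[
s(a+e-s)+(p-s)q-\binom{p-s+1}2 .
\]
As the element of $\Sigma$ varies, the union of these sets falls short of the expected dimension of $g^{-1}(\Sigma)$ by at least
\[
e^2+s(c-e)+\frac{s(3s-1)}2\ \ge\ sc+(e^2-se+s^2).
\]
This is at least $2$ when $s\ge1$. Thus $g^{-1}(\Sigma)$ is cut out of $\p\times\Sigma$ by a regular sequence, and it is normal by Serre's criterion. Being a normal cone, it is irreducible. Its general element has diagram $(-5)^a(-1)^c$, so it is $K$-conjugate to $Y^\circ$. \qed

\section{The $K$-types of $\overline\Or$}

Let $\{X,h,X'\}$ be a normal $S$-triple through $X\in\Or$. Choose a Cartan subalgebra of $\kk$ containing $h$, and a positive system for which $h$ is dominant. Let $W_K$ be the Weyl group of $\kk$, and $\rho_K$ the half sum of the positive roots. Let $\p_{\ge2}$ be the sum of the eigenspaces of $h$ in $\p$ with eigenvalue at least $2$. Finally, let $P_d(\nu)$ be the multiplicity of the weight $\nu$ in $S^d(\p_{\ge2})$.

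\begin{Theorem}\label{types}
Suppose that $\Or$ satisfies \textup{(N)}. Let $F_\lambda$ be the irreducible $K^\circ$-module of highest weight $\lambda$. The multiplicity of $F_\lambda^*$ in the functions of degree $d$ on $\overline\Or$ is
\begin{equation}\label{blattner}
\sum_{w\in W_K}\operatorname{sgn}(w)\,P_d\bigl(w(\lambda+\rho_K)-\rho_K\bigr).
\end{equation}
\end{Theorem}

\emph{Proof.} A normal cone is irreducible, so $\Or$ is a single $K^\circ$-orbit. Let $P\subset K^\circ$ be the parabolic subgroup defined by $h$. The standard map $K^\circ\times_P\p_{\ge2}\to\overline\Or$ is a resolution of singularities. By Theorem \ref{main}, the bundle $S^d(\p_{\ge2}^*)$ on $K^\circ/P$ has no higher cohomology, and its space of sections is $\C[\overline\Or]_d$. By the Borel--Weil--Bott theorem, (\ref{blattner}) is the multiplicity of $F_\lambda^*$ in its Euler characteristic. \qed

\begin{Theorem}\label{equal}
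We have $\C[\overline\Or]=\C[\Or]$ if and only if \textup{(N)} holds and no diagram with $v'^\sigma_k\le v_k^\sigma$ for all $k,\sigma$ gives the value $1$ in \textup{(\ref{codim})}.

Given \textup{(N)}, the second condition always holds in type $A$. In types BDI and CI it fails exactly when there are a level $k\ge1$ that is not skew, and a sign $\sigma$, such that
\[
m_k=0,\qquad m_{k+1}^\sigma>0,\qquad\text{and either }k=1\text{ or }m_{k-1}^{-\sigma}>0 .
\]
\end{Theorem}

\emph{Proof.} The ring $\C[\Or]$ is normal, so equality forces (N). On a normal affine variety, deleting a closed subset adds no regular functions exactly when that subset contains no divisor.

Assume (N). We have shown that $\pi(Z)=Y$, for the strict tower or for the tower of Theorem \ref{quat}. Every diagram with $v'^\sigma_k\le v_k^\sigma$ gives a point $z_0$ as in \S3, and so occurs in $Y$. This proves the first assertion.

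The orbits of codimension one in types $A$, BDI and CI were found in the proof of Corollary \ref{normal}. By (\ref{mult}), lowering $v_k^\sigma$ by one, as in (\ref{divisor}), replaces the rows $(\sigma(k+1))$ and $(-\sigma(k-1))$ by $(+k)(-k)$. This is possible exactly under the stated conditions. \qed

\subsection{Remarks}

\subsubsection{Examples}
For $Sp(2n,\mathbb R)$ and the diagram $(+2)^n$, the last condition of Theorem \ref{equal} is met at $k=1$. This is an instance of the Hermitian exception found in \cite{B}. Normality is not determined by the Jordan type alone: for $Sp(6,\mathbb R)$ the closure of $(+4)(+2)$ is normal, while that of $(+4)(-2)$ is not.

\subsubsection{Further closures with known $K$-types}
The proof of (\ref{blattner}) uses only rational singularities. So the formula also holds for $U(p,q)$, and for the normal closures in Theorem \ref{connected} other than $(-5)^a(-1)^c$. For that last family, the regular sequence in the proof gives the graded character
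\[
\operatorname{ch}\C[\p]\cdot\operatorname{ch}\C[\Sigma]\,/\operatorname{ch}\C[S^2V^+],
\]
where the coordinates on $S^2V^+$ have degree two.

In type AI, Proposition \ref{CM} applies to every diagram. So every $K$-orbit closure is Cohen--Macaulay, and its graded character is
\[
\sum_j(-1)^j\operatorname{ch}\bigl(\wedge^jE^*\otimes\C[M]\bigr)^H .
\]

\subsubsection{What is not covered}
We have not determined the $K$-types of the non-normal closures in types BDI and CI, or of the non-normal components in Theorem \ref{connected}(i). Our method uses the defining representation, and it says nothing about the exceptional groups.

\end{document}
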